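\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{\textbf{Reputation as a Contract}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A panel of experts is paid only in reputation, and an auditor controls what the market learns about who filed what. We determine which behaviour can be sustained in a large panel when the content of every report must be published. Releasing the reports without names, together with a randomised honours list, reproduces exactly, up to scale, any bounded contract that covaries positively with ability in each state. No other incentives are possible. The threshold career concern for a given behaviour equals the value of a one-expert problem with confidential records and a verified state. If records identify the state and have bounded likelihood ratios, the threshold is the same when the state is never verified. In reputational cheap talk, where honesty is generically impossible with named reports, disclosure can sustain honesty if and only if misreporting cannot imitate higher ability state by state. This condition holds in the standard models and does not depend on the prior. The resulting incentives are strict and do not vanish as the panel grows.
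\end{abstract}

\section{Introduction}

A forecaster moves her estimate toward the consensus; a scientific adviser overstates her confidence; a committee member finds it easier to agree with her sponsor than with her evidence. A contract could address each of these problems, but such experts are seldom paid by results. Their reward is the market's opinion of their ability, and that opinion is set by Bayes' rule. Ottaviani and S{\o}rensen (2006b) show that it generically fails to reward honesty, even when the expert has no other motive.

Consider an auditor who collects sealed reports from $N$ experts. She can make no payments. She must publish the content of every report, so the public loses no evidence about the state. Her only choice is what to say about authorship. Which behaviour can she sustain, and how strong must career concerns be for her to sustain it?

Lukyanov and Salakhov (2026) show that information about the state can be separated from information about responsibility, and that the separation affects incentives. They compare three rules for disclosing conflicts of interest in a binary model. We apply their separation to the reports themselves and solve the large-panel design problem over all disclosure rules, allowing arbitrary signals, self-knowledge, effort, and conflicts of interest. There are three main results.

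First, reputation can reproduce a contract exactly (Theorem~\ref{thm:exact}). Let $g(z,\theta)$ be a bounded payment for record $z$ in state $\theta$, and suppose that it covaries positively with ability in every state. The auditor publishes the records anonymously and sometimes names half of the panel in an honours list, drawn by a lottery that favours high scores. In every sufficiently large panel the lottery can be chosen so that
\[
 \E[\text{reputation}\mid z,\theta]=\text{constant}(\theta)+\lambda g(z,\theta),
\]
where $\lambda>0$ does not depend on $N$. Exactness matters: with a continuum of signals, an arbitrarily small error can destroy the honest equilibrium.

Second, we find the strongest incentives that disclosure can supply (Theorem~\ref{thm:threshold}). Each behaviour has a threshold career weight $\rho^*$. Above it the behaviour is an exact equilibrium of every large panel, and below it the behaviour cannot be sustained. The threshold is that of a single expert whose record is kept confidential and whose market sees the state. In a large panel, therefore, neither the duty to publish nor the absence of ground truth raises it.

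Third, we characterise when honest advice is possible (Theorem~\ref{thm:honesty}). The only obstruction is a way of misreporting that, in every state, moves the distribution of reports in the direction in which higher ability would move it. There is no such obstruction when experts know their ability and abler experts are better informed, or in the usual mixture and normal models of unknown ability. In the model of Ottaviani and S{\o}rensen (2006a), where named advice conveys at most two messages, an honours list elicits the entire continuous signal.

\subsection{Relation to the literature}

Reputational distortions of advice were studied by Scharfstein and Stein (1990) and Ottaviani and S{\o}rensen (2001, 2006a,b). Prat (2005), Levy (2007), Fehrler and Hughes (2018), and Mattozzi and Nakaguma (2023) compare particular transparency regimes. That secrecy dilutes career concerns is familiar from this work. H\"orner and Onuchic (2026) obtain truthful reporting by an expert who competes with a quack, using a judge's freedom to break ties. Our market has no such freedom, since payoffs are posterior expectations.

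The starting point is Lukyanov and Salakhov (2026), from whom we take the idea of publishing a histogram and withholding its assignment. They do not optimise over disclosure rules, and their result without verification is a derivative at pooling. We give an optimum and exact equilibria in both settings. They keep reports named, whereas we do not. For a general theorem this is unavoidable, because in pure cheap talk with named reports and a verified state the auditor has nothing left to disclose.

The paper also belongs to the literature on rating design under career concerns, which follows Holmstr\"om (1999) and includes Dewatripont, Jewitt and Tirole (1999) and H\"orner and Lambert (2021). Our one-expert benchmark is the set of interim prices of Saeedi and Shourideh (2020), also studied by Doval and Smolin (2024). The new result is that this benchmark remains available when all records are public and the state is unobserved. Yildirim (2026) designs ratings for several agents who supply effort, and finds that publicity weakens incentives when talents are correlated. Here abilities are independent, and experts are linked through the state.

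Several tools are borrowed. Rewarding a score relative to the group average is the budget-balancing device of d'Aspremont and G\'erard-Varet (1979). Paying in the probability of a prize goes back at least to Roth and Malouf (1979), and Witkowski et al.\ (2023) use it in forecasting competitions. Peers replace ground truth in Prelec (2004) and Miller, Resnick and Zeckhauser (2005). Duality between contracts and undetectable deviations appears in Rahman and Obara (2010). In those papers the designer fixes the value of the prize. Here the market infers its value, which depends on the award rule and on the reports.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:extremes} treats attribution and anonymity. Sections~\ref{sec:lists}--\ref{sec:honesty} contain the three results. Section~\ref{sec:discussion} discusses applications and scope. The longer proofs are in the appendices.

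\section{Environment}\label{sec:model}

\subsection{State, ability, and records}

The state $\theta$ lies in a finite set $\Theta$ with $|\Theta|\ge2$ and has a full-support prior $\pi$. Each of $N\ge2$ experts has an ability $\tau_i\in[0,1]$ with mean $p$, whose law is independent of the state.

Each expert privately chooses a \emph{plan} $\sigma'$ from a common set, at expected cost $C(\sigma')$. A plan may specify effort, information acquisition, and a report as a function of anything she privately observes. It produces a \emph{record} $z_i$ in a standard Borel space $Z$. The record is all that the auditor sees about her, such as a report and an audited conflict of interest. Given $\theta$, the pairs $(\tau_i,z_i)$ are independent, and the law of each depends only on that expert's plan. Write $f^{\sigma'}_\theta$ for the law of the record.

Fix a target plan $\sigma$. Let $f_\theta=f_\theta^\sigma$, and fix a version of
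\[
 a(z,\theta)=\E[\tau_i\mid z_i=z,\theta]\in[0,1]
\]
under $\sigma$. Moments with subscript $\theta$ are taken under $f_\theta$. We assume throughout that records say something about ability in every state:
\begin{equation}
 v:=\min_\theta\Var_\theta(a)>0. \label{eq:v}
\end{equation}
Whenever the state is unverified, we also assume that the $f_\theta$ are pairwise distinct and have positive densities satisfying
\begin{equation}
 f_{\theta'}(z)/f_\theta(z)\le B<\infty\qquad\text{for all }z,\theta,\theta'. \label{eq:U}
\end{equation}

\subsection{Disclosure and reputation}

Events occur in the following order.
\begin{enumerate}[itemsep=.1em]
\item The auditor commits to a policy. Experts choose plans, and records are filed.
\item The auditor publishes the \emph{tally} $H$, the multiset of the $N$ records without names.
\item In the \emph{verified} setting, $\theta$ becomes public. In the \emph{unverified} setting, nobody ever observes it.
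\item The auditor publishes a message $M$, a possibly random function of the named records and, if it is verified, the state.
\end{enumerate}
We call such a policy \emph{open}. A policy that omits step 2 is not open. Under $\sigma$, a uniformly random ordering of $H$ has the law of the named records in every state. An observer who acts after step 2 therefore has an experiment Blackwell-equivalent to full attribution.

The reputation $\mu_i\in[0,1]$ is the conditional expectation of $\tau_i$ given all public information, computed under $\sigma$. Any measurable version is allowed. Expert $i$ maximises $\rho\E\mu_i-C(\sigma')$, where $\rho>0$ is the career weight.

Given everything the auditor knows, the expected ability of expert $j$ is
\[
 A_j=\begin{cases}
 a(z_j,\theta)&\text{with verification},\\
 \sum_{\theta'}\pi(\theta'\mid H)\,a(z_j,\theta')&\text{without verification}.
 \end{cases}
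\]
Thus $\mu_i$ is the public's conditional expectation of $A_i$. A bar denotes an average over the panel, as in $\bar A$.

\subsection{Schedules and equilibrium}

A \emph{contract} is a bounded measurable function $g(z,\theta)$. It \emph{implements} $\sigma$ if $\sigma$ maximises
\[
 \sum_\theta\pi_\theta\int g(z,\theta)\,f^{\sigma'}_\theta(\mathrm dz)-C(\sigma').
\]
Adding a function of $\theta$ does not affect incentives, so we \emph{centre} contracts by subtracting $\E_\theta g$. Let $\B$ be the Banach space of centred contracts with the supremum norm. Call $g$ \emph{aligned} if
\[
 \Cov_\theta(g,a)>0\qquad\text{for every }\theta.
\]

Let $\Prb_{z,\theta}$ be the law of play when the state is $\theta$, expert $i$'s record is set to $z$, and her peers follow $\sigma$. Her \emph{schedule} $w_i\in\B$ is the centred version of $\E_{z,\theta}\mu_i$. The plan $\sigma$ is a symmetric equilibrium exactly when $\rho w_i$ implements $\sigma$ for every $i$. We drop the subscript when all experts have the same schedule.

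\section{The two extreme regimes}\label{sec:extremes}

Suppose the state is verified. If all names are published, then $\mu_i=A_i$. If only the tally is published, then $\mu_i=\bar A$. The respective schedules are
\begin{equation}
 a-p\qquad\text{and}\qquad (a-p)/N. \label{eq:extremes}
\end{equation}
The two regimes rank reports in the same way. Anonymity alone thus preserves every reputational bias in cheap talk, while weakening the motive to bear any cost.

To bound what other policies can do, consider one expert whose record is kept confidential. A \emph{confidential rating} is a kernel $J(\mathrm du\mid z,\theta)$ into $[0,1]$ such that $\E[\tau\mid u,\theta]=u$ under $\sigma$. Let $\W$ be the set of the resulting schedules
\[
 w(z,\theta)=\int u\,J(\mathrm du\mid z,\theta)-p.
\]
Ratings can be mixed, with weights that may depend on the state. In particular $\W$ is convex, and it contains zero. Since $u$ and $\tau$ are independent given $(z,\theta)$,
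\begin{equation}
 \Cov_\theta(w,a)=\Cov(u,\tau\mid\theta)=\Var(u\mid\theta)\ge\Var_\theta(w). \label{eq:cov}
\end{equation}
Let $\W_+$ be the set of aligned members of $\W$. They come from the ratings that are nonconstant in every state.

\begin{proposition}\label{prop:necessary}
With verification, every policy has $w_i\in\W$. Every open policy has $\Cov_\theta(w_i,a)\ge\Var_\theta(a)/N$, and hence $w_i\in\W_+$.
\end{proposition}

\begin{proof}
By iterated expectations, the law of $\mu_i$ under $\Prb_{z,\theta}$ is a confidential rating. If the policy is open, exchangeability gives $\E[\mu_i\mid H,\theta]=\bar A$. Therefore $\Var(\mu_i\mid\theta)\ge\Var(\bar A\mid\theta)=\Var_\theta(a)/N$. Apply \eqref{eq:cov}.
\end{proof}

\section{Honours lists at finite $N$}\label{sec:lists}

Put $k=\lfloor N/2\rfloor$ and $\eta=k(N-k)/N^2\in[2/9,1/4]$. Under an \emph{honours-list policy}, the message $M$ is either empty or a set of $k$ names. The list does not say which records those experts filed.

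Any probabilities $q_1,\dots,q_N\in[0,1]$ with sum $k$ can be realised as the chances of being listed. Order the experts uniformly at random and lay half-open intervals of lengths $q_j$ end to end. List those whose intervals contain one of $U,U+1,\dots,U+k-1$, where $U$ is uniform on $[0,1)$. This is systematic sampling (Madow, 1949).

\begin{lemma}\label{lem:list}
Condition on $H$ and, if it is verified, on $\theta$. Let $h_j$ be the value of a common score function at $z_j$, and put
\[
 \hat c(h)=\frac1N\sum_j(h_j-\bar h)A_j.
\]
Suppose a list is drawn with probabilities $q_j=k/N+\xi(h_j-\bar h)\in[0,1]$, and let $\gamma=\xi\hat c(h)/\eta$. Listed experts then have reputation $\bar A+(1-k/N)\gamma$, and the others have reputation $\bar A-(k/N)\gamma$. Given the named records, expert $j$ expects
\begin{equation}
 \bar A+\xi\gamma(h_j-\bar h). \label{eq:list}
\end{equation}
\end{lemma}

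\begin{proof}
The joint law of the records and the list is invariant under permutations of names. Hence a listed expert's reputation $\mu^+$ is the same for every name and every list, as is an unlisted expert's reputation $\mu^-$. Taking the expected sum of $A_j$ over the list gives
\[
 k\mu^+=\sum_jq_jA_j=k\bar A+N\xi\hat c(h).
\]
Likewise $(N-k)\mu^-=(N-k)\bar A-N\xi\hat c(h)$. These are the stated values, and $q_j\mu^++(1-q_j)\mu^-$ equals \eqref{eq:list}.
\end{proof}

The list therefore makes balanced transfers of reputation within the panel. The next theorem shows that these transfers reach every direction that Proposition~\ref{prop:necessary} permits.

\begin{theorem}\label{thm:exact}
Let $0<c\le1/2$ and $0<\lambda\le c^2/320$. In either setting there is an $N_0$ with the following property. For every $N\ge N_0$ and every $g\in\B$ with
\[
 \|g\|\le1,\qquad \Cov_\theta(g,a)\ge c\quad\text{for all }\theta,
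\]
some honours-list policy has schedule exactly $\lambda g$.

With verification, $N_0$ depends only on $(c,\lambda)$, and $\Theta$ may be any standard Borel space.
\end{theorem}

The proof, in Appendix~\ref{app:exact}, deals with three effects of a report besides its score. The report changes the value $\gamma$ of being listed, which the auditor offsets through the tilt $\xi$ and the probability of issuing a list. It changes the collective reputation $\bar A$. It also changes the small probability of a tally that points to the wrong state or would make the list bad news. The last two effects are cancelled together by adjusting the score, and the adjustment solves a linear equation whose operator is close to the identity.

\section{Optimal disclosure}\label{sec:optimal}

Theorem~\ref{thm:exact} controls the shape of incentives, but its scale $\lambda$ may be small. The full strength of any confidential rating can also be approached, without changing its shape.

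\begin{theorem}\label{thm:strength}
Let $w\in\W_+$ and $t\in(0,1)$. In either setting, for every sufficiently large $N$, some open policy has schedule exactly $tw$.
\end{theorem}

Most of the time, the policy sorts experts into grades and publishes the names and the tally of each grade. This approximates $w$. With the remaining probability it uses an honours list designed to cancel the approximation error. Appendix~\ref{app:optimal} gives the details.

Define
\begin{equation}
 \rho^*(\sigma)=\inf\{\rho>0:\ \rho w\text{ implements }\sigma\text{ for some }w\in\W_+\}, \label{eq:rhostar}
\end{equation}
with $\inf\emptyset=\infty$. This is a one-expert problem.

\begin{theorem}\label{thm:threshold}
Fix a target plan $\sigma$.
\begin{enumerate}[label=(\roman*),itemsep=.1em]
\item If $\rho>\rho^*(\sigma)$, then for every sufficiently large $N$ the plan is an equilibrium of some open policy, with or without verification.
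\item If $\rho<\rho^*(\sigma)$, then it is an equilibrium of no open policy. This holds for every $N$ with verification, and for every sufficiently large $N$ without it.
\item The threshold is finite if and only if some aligned contract implements $\sigma$. If $\mathcal G\subset\B$ is the set of such contracts, then
\begin{equation}
 \inf_{g\in\mathcal G}\max_\theta\frac{\Var_\theta(g)}{\Cov_\theta(g,a)}
 \ \le\ \rho^*(\sigma)\ \le\
 \inf_{g\in\mathcal G}\max_\theta\frac{g_\theta^+g_\theta^-}{\Cov_\theta(g,a)}, \label{eq:bounds}
\end{equation}
where $g^+_\theta=\sup_zg(z,\theta)$ and $g^-_\theta=-\inf_zg(z,\theta)$. The bounds coincide when records are binary.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), choose $\rho'<\rho$ and $w\in\W_+$ such that $\rho'w$ implements $\sigma$, and apply Theorem~\ref{thm:strength} with $t=\rho'/\rho$.

With verification, (ii) follows from Proposition~\ref{prop:necessary}. Without it, Lemma~\ref{lem:converse} shows that for large $N$ every open policy has $t_Nw_i\in\W_+$ for some $t_N\ge1-1/N$. Equilibrium then requires $\rho\ge(1-1/N)\rho^*(\sigma)$.

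The lower bound in (iii) is \eqref{eq:cov} applied to $w=g/\rho$. For the upper bound, let $g\in\B$ be aligned, and certify the expert with probability $(g+g_\theta^-)/(g_\theta^++g_\theta^-)$. By Bayes' rule, the certified reputation exceeds the uncertified one by
\[
 \frac{(g^+_\theta+g^-_\theta)\Cov_\theta(g,a)}{g^+_\theta g^-_\theta}.
\]
The schedule in state $\theta$ is therefore $g\Cov_\theta(g,a)/(g^+_\theta g^-_\theta)$. Mixing with the constant rating in each state gives
\begin{equation}
 yg\in\W\qquad\text{whenever}\qquad 0\le y\le\min_\theta\frac{\Cov_\theta(g,a)}{g^+_\theta g^-_\theta}. \label{eq:binary}
\end{equation}
This proves the upper bound and the finiteness claim. Finally, a centred variable with two values has variance $g^+_\theta g^-_\theta$.
\end{proof}

With verification, the lower bound in (ii) also applies to policies that are not open, provided the expert's reputation is nonconstant in every state. Within that class, suppressing the content of reports cannot lower the threshold.

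\section{Honest advice}\label{sec:honesty}

We now specialise to reputational cheap talk. Each expert observes a signal $s\in Z$, which may include information about her own ability. A plan is a Markov kernel $K$ from signals to reports, all plans are free, and the target is honesty. Write $\pi_s$ for the belief about $\theta$ after signal $s$. A contract is \emph{proper} if, for every $s$, the report $r=s$ maximises $\sum_\theta\pi_s(\theta)g(r,\theta)$.

Define the signed measure
\[
 \nu_\theta(\mathrm ds)=(a(s,\theta)-p)f_\theta(\mathrm ds).
\]
If the ability distribution is reweighted by $1+\eps(\tau-p)$, the signal law becomes $f_\theta+\eps\nu_\theta$. Thus $\nu_\theta$ is the direction in which higher ability moves signals. Say that \emph{ability is inimitable} if there is $\delta>0$ such that
\begin{equation}
 \sum_\theta\|f_\theta K-f_\theta-\alpha_\theta\nu_\theta\|_1\ \ge\ \delta\sum_\theta\alpha_\theta
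 \qquad\text{for all }K\text{ and all }\alpha\in\mathbb R_+^\Theta, \label{eq:inimitable}
\end{equation}
where $\|\cdot\|_1$ is the total variation norm. The condition does not involve the prior. When $Z$ is finite, the deviations $(f_\theta K-f_\theta)_\theta$ generate a closed cone, and the condition just says that the equations $f_\theta K=f_\theta+\alpha_\theta\nu_\theta$ have no solution with $\alpha\ge0$ and $\alpha\ne0$.

\begin{theorem}\label{thm:honesty}
With verification, the following are equivalent, for any $\rho>0$.
\begin{enumerate}[label=(\roman*),itemsep=.1em]
\item Ability is inimitable.
\item Some proper contract is aligned.
\item There is $\omega>0$ such that, for every sufficiently large $N$, under some honours-list policy an expert with signal $s$ loses at least $\omega\|\pi_s-\pi_r\|_2^2$ in expected reputation by reporting $r$.
\item For some $N$, honesty is an equilibrium of some open policy.
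\end{enumerate}
Without verification the same equivalence holds, with ``infinitely many $N$'' in place of ``some $N$'' in (iv).

If $Z$ is finite, the state is verified, and (i) fails, then no policy, open or not, makes honesty strictly optimal after every signal.
\end{theorem}

The proof is in Appendix~\ref{app:honesty}. The condition can fail. If there are two signals and the same one is good news about ability in every state, then always reporting it imitates ability. It holds in the standard specifications.

\begin{corollary}\label{cor:models}
Let ability be nondegenerate. It is inimitable in each of the following models.
\begin{enumerate}[label=(\alph*),itemsep=.1em]
\item The expert knows $\tau$ and observes an experiment whose laws are mutually absolutely continuous across states. A higher $\tau$ gives a strictly more informative experiment in the sense of Blackwell.
\item The expert does not know $\tau$, and her signal has law $\tau F_\theta+(1-\tau)F_0$. The noise law $F_0$ is a mixture of the $F_\theta$ with positive weights and differs from each of them.
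\item The expert does not know $\tau$, states are real numbers, and $s$ is normal with mean $\theta$ and a positive variance that is strictly decreasing in $\tau$.
\end{enumerate}
\end{corollary}

Because the verified case of Theorem~\ref{thm:exact} allows a continuum of states, it also covers the multiplicative linear model of Ottaviani and S{\o}rensen (2006a).

\begin{corollary}\label{cor:linear}
Let $s,\theta\in[-1,1]$, let $\tau$ be nondegenerate and unknown to the expert, and let the signal density be $(1+\tau s\theta)/2$. Suppose that the state is verified and that its prior density is bounded above and away from zero. In every sufficiently large panel, some honours-list policy makes honesty the unique best response after every signal.
\end{corollary}

\section{Discussion}\label{sec:discussion}

\subsection{Conflicts of interest}

In the model of Lukyanov and Salakhov (2026), the state, signal, and ability are binary, and the signal is correct with probability $Q>1/2$. Each expert has an independent, equally likely orientation $b$, which the auditor observes. Reporting against $b$ has a private cost that is uniform on $[0,1/\varphi]$, and reporting against both signal and orientation is prohibitively costly. Let $x$ be the probability of following a signal that conflicts with $b$. Put $m=\Cov(\tau,\1\{s=\theta\})$, $d=2Q-1$, and $\kappa=4\rho\varphi md$. They obtain informative equilibria for $4/5<\kappa<1-d^2$, and near the lower boundary they find a branch with $x$ of order $1/N$.

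Take the record to be $(r,b)$ and fix $x\in(0,1)$. The assumptions of both settings hold. Consider the confidential rating that certifies the event $r=\theta\ne b$. This event has probability $xQ/2$ and gives reputation $p+m/Q$, so certification is worth $m/[Q(1-xQ/2)]$. Following a conflicting signal earns it with probability $Q$, and following the orientation never does. Since the marginal expert's cost is $x/\varphi$,
\[
 \rho^*\le\frac{x(1-xQ/2)}{\varphi m}<\frac{x}{\varphi m}.
\]
By Theorem~\ref{thm:threshold}, every $x\in(0,1)$ with $x\le\kappa/(4d)$ is an equilibrium of every large panel under some open policy. Each report is then correct with probability $(1+dx)/2$. Once the auditor may withhold the names on reports, the public can therefore learn the state for every $\kappa>0$, even if it is never verified.

\subsection{Panel size}

No bound on $N$ works for all environments. In the binary model the required size is explicit.

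\begin{proposition}\label{prop:size}
Consider cheap talk with states and signals in $\{-1,+1\}$ and prior odds $R\ge1$ on $+1$. The signal's accuracy is the same in both states, is strictly increasing in the unknown ability, and has mean $Q\in(1/2,1)$. With verification, honesty is a strict equilibrium of some open policy if and only if $N>R(1-Q)/Q$.
\end{proposition}

\begin{proof}
With two reports, every schedule has the form $y_\theta(a-p)$. Proposition~\ref{prop:necessary}, together with \eqref{eq:cov} and $\Var(\mu_i\mid\theta)\le\Var_\theta(a)$, gives $y_\theta\in[1/N,1]$. State-dependent mixing of the regimes in \eqref{eq:extremes} attains every such pair. The gap in $a$ between a correct and an incorrect report is the same in both states. Honesty is therefore strict exactly when
\[
 R\,\frac{1-Q}{Q}<\frac{y_{-1}}{y_{+1}}<R\,\frac{Q}{1-Q}.
\]
The ratio ranges over $[1/N,N]$, and the right-hand bound exceeds one.
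\end{proof}

For $Q=0.7$, named reports sustain honesty only up to a prior of $0.7$. Nine experts sustain it at a prior of $0.95$, by publishing names only when the unlikely state occurs.

\subsection{Scope and robustness}

Suppose an expert values reputation through a continuous, strictly increasing function $V$. Under the policy of Appendix~\ref{app:exact}, the three possible reputations converge to $p$ and $p\pm\gamma/2$, where $\gamma$ is the same in all states. In the limit, her record affects only her chance of being listed rather than omitted, and it does so through the term $(\lambda/\gamma)g(z,\theta)$. Her expected utility thus converges to a function of $\theta$ plus
\[
 \frac\lambda\gamma\,\bigl[V(p+\gamma/2)-V(p-\gamma/2)\bigr]\,g(z,\theta).
\]
With finitely many signals that induce distinct beliefs, honesty remains strict in large panels. The policy does not depend on $V$.

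The results have four limitations. They establish that the target is an equilibrium, not that it is the only one; babbling survives in cheap talk. Experts are identical before they receive private information, and independent given the state. The auditor knows the model and can commit to a lottery. Finally, the unverified case requires finitely many states and the likelihood-ratio bound \eqref{eq:U}.

\section{Conclusion}

An auditor who publishes every report still controls the allocation of credit. In a large panel, that control is as effective as a confidential rating of each expert against the true state. It can reproduce, up to scale, exactly those contracts that favour abler experts in every state. The generic failure of honest reputational advice is thus a feature of full attribution, and plain anonymity inherits it. Under designed attribution, honesty is unattainable only when misreporting can imitate ability.

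\appendix

\section{Proof of exact replication}\label{app:exact}

With verification, put $\hat\theta=\theta$ and $e=0$. Without it, let $\hat\theta$ be the posterior mode given $H$, with ties broken in a fixed order, and put $e=1-\pi(\theta\mid H)$. In both settings
\[
 |A_j-a(z_j,\theta)|\le e,\qquad\text{and}\qquad \hat\theta=\theta\ \text{ if }e<1/2.
\]
Let $e_N=\sup_{z,\theta}\E_{z,\theta}e$. In the unverified setting, use $\pi(\theta'\mid H)\le[\pi(\theta'\mid H)/\pi(\theta\mid H)]^{1/2}$ and \eqref{eq:U} to obtain
\[
 e_N\le\max_\theta\sum_{\theta'\ne\theta}\sqrt{B\pi_{\theta'}/\pi_\theta}\,
 \Bigl(\int\sqrt{f_\theta f_{\theta'}}\Bigr)^{N-1}.
\]
The laws are distinct, so $e_N\to0$ exponentially.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For $h\in\B$, put $h_j=h(z_j,\hat\theta)$ and define $\hat c(h)$ as in Lemma~\ref{lem:list}. Since $\hat c(h)=N^{-1}\sum_jh_j(A_j-\bar A)$ and $A_j\in[0,1]$,
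\begin{equation}
 |\hat c(h)|\le\|h\|/2. \label{eq:chat}
\end{equation}

\emph{Step 1: the good event.} Let $G=\{\hat c(g)\ge c/2\}$. This event is public. We claim that for $N\ge32/c$ and all $(z,\theta)$,
\begin{equation}
 \Prb_{z,\theta}\bigl(G^c\cup\{\hat\theta\ne\theta\}\bigr)\le\eps_N:=3\exp(-Nc^2/128)+8e_N/c. \label{eq:good}
\end{equation}
For $N$ independent draws from $f_\theta$, Hoeffding's inequality shows that the average of $ga$ is at least $7c/8$ and the average of $g$ has absolute value at most $c/8$, except with probability $3\exp(-Nc^2/128)$. Replacing one draw by $z$ changes each average by at most $2/N$. The empirical covariance of $g(\cdot,\theta)$ and $a(\cdot,\theta)$ is then at least $3c/4-4/N\ge5c/8$. By Markov's inequality, $e\le c/8$ except with probability $8e_N/c$. In that case $\hat\theta=\theta$, and replacing $a(z_j,\theta)$ by $A_j$ changes the covariance by at most $c/8$. This proves \eqref{eq:good}.

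\emph{Step 2: a policy for every nearby score.} Take any $h\in\B$ with $\|h-g\|\le c/2$. Then $\|h\|\le5/4$, and \eqref{eq:chat} gives $c/4\le\hat c(h)\le5/8$ on $G$. Put $\gamma=c/8$. Outside $G$, issue no list. On $G$, issue a list with probability $\beta$ and tilt $\xi$, where
\[
 \xi=\frac{\gamma\eta}{\hat c(h)},\qquad \beta=\frac{\lambda\hat c(h)}{\gamma^2\eta}.
\]
This is feasible. Indeed $\xi\le1/8$, so $|\xi(h_j-\bar h)|\le5/16$, while $k/N\in[1/3,1/2]$. Also $\lambda\le\gamma^2/5$, so $\beta\le9/16$.

Whether a list is issued depends only on public information and an independent coin. With no list, every reputation is therefore $\bar A$. With a list, Lemma~\ref{lem:list} applies and the premium is $\gamma$. We use these formulas as the market's beliefs at every tally. Since $\beta\xi\gamma=\lambda$, expert $i$'s expected reputation given the records is
\begin{equation}
 \bar A+\lambda\1_G(h_i-\bar h). \label{eq:linear}
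\end{equation}

\emph{Step 3: choosing the score.} The event $G$ is defined by $g$ and does not depend on $h$. Hence
\[
 (Th)(z,\theta)=\E_{z,\theta}\bigl[\1_G(h_i-\bar h)\bigr]
\]
defines a linear operator on all of $\B$. By exchangeability $Th$ is centred, so $T$ maps $\B$ into itself. Because $h$ is centred,
\[
 \E_{z,\theta}\Bigl[h(z,\theta)-\frac1N\sum_jh(z_j,\theta)\Bigr]=\Bigl(1-\frac1N\Bigr)h(z,\theta).
\]
The integrands in the last two displays agree on $G\cap\{\hat\theta=\theta\}$ and differ by at most $4\|h\|$ elsewhere. Therefore
\[
 \|T-I\|\le\delta_N:=1/N+4\eps_N.
\]

Let $\ell$ be the centred version of $\E_{z,\theta}\bar A$. This expectation is within $e_N$ of $p+(a(z,\theta)-p)/N$, so $\|\ell\|\le1/N+2e_N$. By \eqref{eq:linear}, the policy of Step 2 has schedule $\ell+\lambda Th$. Once $\delta_N<1$, define
\[
 h=\sum_{n\ge0}(I-T)^n(g-\ell/\lambda).
\]
Then $\ell+\lambda Th=\lambda g$. Moreover $T(h-g)=(I-T)g-\ell/\lambda$, so
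\[
 \|h-g\|\le\frac{\delta_N+(1/N+2e_N)/\lambda}{1-\delta_N}.
\]
This bound tends to zero and does not depend on $g$. When it is at most $c/2$, Step 2 applies to $h$ and gives the required policy.

With verification $e_N=0$, so the bound depends only on $(N,c,\lambda)$. Finiteness of $\Theta$ was not used in that case.
\end{proof}

\section{Proofs for optimal disclosure}\label{app:optimal}

\begin{lemma}\label{lem:approx}
Let $w\in\W$ and $\eps>0$. In either setting, for every sufficiently large $N$, some open policy has a common schedule within $\eps$ of $w$.
\end{lemma}

\begin{proof}
Let $J$ be a rating with schedule $w$. Partition $[0,1]$ into finitely many intervals $I$ of length at most $\eps/4$, and put $b_\theta(I)=\Prb(u\in I\mid\theta)$. Let $Z^0_\theta$ be the set of records at which $J(\cdot\mid z,\theta)$ charges an interval with $b_\theta(I)=0$. This set is $f_\theta$-null.

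If some record lies in $Z^0_{\hat\theta}$, publish all named records and set $\mu_j=p+w(z_j,\hat\theta)$. This event has probability zero, using \eqref{eq:U} in the unverified setting, so these beliefs are admissible. Otherwise draw $u_j\sim J(\cdot\mid z_j,\hat\theta)$ independently, and group the experts by the interval containing $u_j$. Publish the names and the tally of each group. By exchangeability within groups, $\mu_i$ is the average of $A_j$ over $i$'s group.

Suppose first that the state is verified. If $z\in Z^0_\theta$, then $\E_{z,\theta}\mu_i=p+w(z,\theta)$. Otherwise condition on $u_i\in I$, where $b_\theta(I)>0$. The number $n$ of other members of the group is binomial with parameters $N-1$ and $b_\theta(I)$. Each of their values $A_j$ has conditional mean
\[
 u_I=\E[\tau\mid u\in I,\theta]=\E[u\mid u\in I,\theta].
\]
Expert $i$ therefore expects
\[
 u_I+(a(z,\theta)-u_I)\,\E\frac1{n+1},\qquad\text{where}\quad \E\frac1{n+1}\le\frac1{Nb_\theta(I)}.
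\]
Since $|u_I-u_i|\le\eps/4$, it follows that
\[
 |\E_{z,\theta}\mu_i-p-w(z,\theta)|\le\frac\eps4+\frac1{Nb},
\]
where $b$ is the smallest positive $b_\theta(I)$.

Without verification, couple the policy with the verified one. On $\{\hat\theta=\theta\}$ the groups agree and reputations differ by at most $e$. The complement has probability at most $2e_N$. The bound thus increases by at most $3e_N$. Centring at most doubles it, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strength}]
Put
\[
 c=\tfrac14\min_\theta\Cov_\theta(w,a),\qquad
 \lambda=\min\{c^2/320,\,t\},\qquad
 \delta=\frac{1-t}{1-\lambda/2}\in(0,1).
\]
For large $N$, Lemma~\ref{lem:approx} gives a policy with schedule $w+r$, where $\|r\|\le\delta\lambda c$. Define
\[
 g=\frac w2-\frac{1-\delta}{\delta\lambda}\,r.
\]
Then $\|g\|\le1/2+c\le1$ and $\Cov_\theta(g,a)\ge2c-c=c$. Although $g$ depends on $N$, the bound $N_0$ in Theorem~\ref{thm:exact} is uniform in $g$. For large $N$ there is thus an honours-list policy with schedule $\lambda g$. Toss a public coin, using this policy with probability $\delta$ and the first policy otherwise. The schedule is
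\[
 (1-\delta)(w+r)+\delta\lambda g=(1-\delta+\delta\lambda/2)w=tw.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:converse}
Without verification, for every sufficiently large $N$ there is $t_N\ge1-1/N$ such that $t_Nw_i\in\W_+$ for every open policy and every expert $i$.
\end{lemma}

\begin{proof}
Write $w=w_i$ and $\mu'_i(\theta)=\E[\tau_i\mid H,M,\theta]$. The tally is sufficient for the state, and $M$ is generated from the records alone. Hence
\[
 \mu_i=\sum_{\theta'}\pi(\theta'\mid H)\mu_i'(\theta')
\]
almost surely, so $|\mu_i-\mu_i'(\theta)|\le1-\pi(\theta\mid H)$ almost surely. On the null set where this inequality fails, redefine $\mu_i'(\theta)=\mu_i$. Then $\mu_i'$ is an admissible reputation for the same policy in the verified setting, and its schedule $w'$ satisfies $\|w-w'\|\le2e_N$.

Put $c=v/(8N)$ and $\delta=1/N$. By Proposition~\ref{prop:necessary}, $w'\in\W$ and $\Cov_\theta(w',a)\ge8c$. Since $e_N$ decays exponentially, $2e_N\le\delta c^2$ for large $N$, independently of the policy. Then $\Cov_\theta(w,a)\ge4c$, and
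\[
 g=\frac w2+\frac{1-\delta}{\delta c}(w-w')
\]
satisfies $\|g\|\le1$ and $\Cov_\theta(g,a)\ge c$. By \eqref{eq:binary}, $cg\in\W$. Convexity now gives
\[
 (1-\delta+\delta c/2)\,w=(1-\delta)w'+\delta cg\in\W,
\]
and this schedule is aligned.
\end{proof}

\section{Proofs for honest advice}\label{app:honesty}

\begin{proof}[Proof of Theorem~\ref{thm:honesty}]
Note that $\int g(\cdot,\theta)\dd\nu_\theta=\Cov_\theta(g,a)$ for every contract $g$.

\emph{(i) implies (ii).} Let $\bar f=\sum_\theta\pi_\theta f_\theta$, and identify measures dominated by $\bar f$ with their densities. In $L^1(\bar f)^\Theta$, consider the convex cone
\[
 \mathcal C=\bigl\{t(f_\theta K-f_\theta)_\theta:\ t\ge0,\ f_\theta K\ll\bar f\text{ for all }\theta\bigr\}
\]
and the convex set $\mathcal D=\{(\alpha_\theta\nu_\theta)_\theta:\alpha\ge0,\ \sum_\theta\alpha_\theta=1\}$. Applying \eqref{eq:inimitable} to $\alpha/t$, or to the identity kernel when $t=0$, shows that these sets are at distance at least $\delta$. By the Hahn--Banach theorem, some $\phi\in L^\infty(\bar f)^\Theta$ is nonpositive on $\mathcal C$ and at least $\delta$ on $\mathcal D$. Put $g(s,\theta)=\phi_\theta(s)/\pi_\theta$. Then $g$ is aligned, and no kernel used in $\mathcal C$ earns more under $g$ than honesty does.

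It remains to make $g$ proper at every signal. Regard $g(s)$ as a vector in $\mathbb R^\Theta$, and let $Y$ be its essential range under $\bar f$, a compact set. Fix $y\in Y$ and $\eps>0$. The set $S=\{r:\|g(r)-y\|_\infty<\eps\}$ has positive measure. Consider the kernel that draws a report from $\bar f(\cdot\mid S)$ on
\[
 E=\{s:\pi_s\cdot y>\pi_s\cdot g(s)+\eps\}
\]
and is honest elsewhere. It is one of the kernels used in $\mathcal C$, and it is strictly profitable unless $\bar f(E)=0$. Let $y$ range over a countable dense subset of $Y$ and $\eps$ over the positive rationals. It follows that, for almost every $s$,
\[
 g(s)\in\arg\max_{y\in Y}\pi_s\cdot y.
\]
On the exceptional null set, redefine $g(s)$ as the lexicographically largest maximiser, which is a measurable selection. The contract is now proper, and its covariances are unchanged.

\emph{(ii) implies (iii).} Let $g$ be proper and aligned, and let $\1_\theta$ be the unit vector of state $\theta$. For small $\eps>0$, the contract
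\[
 g(r,\theta)-\eps\|\pi_r-\1_\theta\|_2^2
\]
is still aligned. Under it, reporting $r$ after signal $s$ loses at least $\eps\|\pi_s-\pi_r\|_2^2$. Centre and rescale this contract, and apply Theorem~\ref{thm:exact}.

\emph{(iii) implies (iv).} This is immediate.

\emph{(iv) implies (i).} By Proposition~\ref{prop:necessary} or Lemma~\ref{lem:converse}, an aligned schedule $w$ implements honesty. Since $|\pi_\theta w|\le1$, for all $K$ and $\alpha\ge0$ we have
\begin{align*}
 \sum_\theta\|f_\theta K-f_\theta-\alpha_\theta\nu_\theta\|_1
 &\ge\sum_\theta\pi_\theta\int w(\cdot,\theta)\dd(\alpha_\theta\nu_\theta+f_\theta-f_\theta K)\\
 &\ge\sum_\theta\alpha_\theta\pi_\theta\Cov_\theta(w,a).
\end{align*}
This gives \eqref{eq:inimitable}.

For the last assertion, suppose some policy makes honesty strictly optimal after each of finitely many signals. Its schedule satisfies $\Cov_\theta(w_i,a)\ge0$ by Proposition~\ref{prop:necessary} and \eqref{eq:cov}. For small $\eps>0$, the contract $w_i+\eps a$ is proper, and it is aligned by \eqref{eq:v}. Thus (ii) holds, and hence so does (i).
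\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
In each case we exhibit a proper aligned contract. Alignment also implies \eqref{eq:v}.

(a) The signal includes $\tau$, so $a=\tau$. Write $f^\tau_\theta$ for the experiment of type $\tau$. Let $X_{\theta\theta'}(r)$ be $\sqrt{f_{\theta'}(r)/f_\theta(r)}$ truncated to $[1/n,n]$, and put
\[
 g_n(r,\theta)=-\frac1{\pi_\theta}\sum_{\theta'\ne\theta}X_{\theta\theta'}(r).
\]
After signal $s$, each unordered pair of states contributes a loss proportional to
\[
 f_\theta(s)X_{\theta\theta'}(r)+f_{\theta'}(s)/X_{\theta\theta'}(r).
\]
This is minimised at $r=s$, so $g_n$ is proper. By dominated convergence,
\[
 \Cov_\theta(g_n,a)\longrightarrow-\frac1{\pi_\theta}\Cov\Bigl(\tau,\ \sum_{\theta'\ne\theta}\int\sqrt{f^\tau_\theta f^\tau_{\theta'}}\Bigr).
\]
By Jensen's inequality, garbling weakly increases each integral. If it leaves all of them unchanged, strict concavity of the square root shows that it preserves every likelihood ratio relative to $\theta$, and the two experiments are equivalent. The sum is therefore strictly decreasing in $\tau$. The limit is positive, so $g_n$ is aligned for large $n$.

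(b) Write $F_0=\sum_\theta\pi'_\theta F_\theta$ with all $\pi'_\theta>0$. Then
\[
 f_\theta=pF_\theta+(1-p)F_0,\qquad F_0=\sum_\theta\pi'_\theta f_\theta,\qquad
 \nu_\theta=\frac{\Var(\tau)}p(f_\theta-F_0).
\]
Choose densities $L_\theta=\mathrm df_\theta/\mathrm dF_0$ with $L_\theta\ge1-p$ and $\sum_\theta\pi'_\theta L_\theta=1$ everywhere. The contract $g(r,\theta)=(\pi'_\theta/\pi_\theta)\log L_\theta(r)$ is bounded, and it is proper by Gibbs' inequality. Its covariance with $a$ in state $\theta$ is a positive multiple of $\int(L_\theta-1)\log L_\theta\dd F_0>0$.

(c) The noise density, averaged over ability, is symmetric and decreasing in absolute value. Hence $f_\theta(s)\ge f_{\theta'}(s)$ when $s$ is closer to $\theta$ than to $\theta'$. In state $\theta$, pay $1/\pi_\theta$ for each $\theta'\ne\theta$ such that the report is closer to $\theta$ than to $\theta'$, splitting ties equally. Honesty maximises the contribution of each pair of states, so this contract is proper. In each state the expected payment is strictly increasing in $\tau$, so it is aligned.
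\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Bayes' rule gives
\[
 a(s,\theta)-p=\Var(\tau)\frac{s\theta}{1+ps\theta}.
\]
Since $\Var(\tau)\le p(1-p)$, we have $|a-p|\le|\theta|$. Let $g$ be the centred version of $\log(1+pr\theta)/\pi(\theta)$. After signal $s$, the expected payment for report $r$ is an increasing affine function of
\[
 \int_{-1}^1(1+ps\theta)\log(1+pr\theta)\dd\theta.
\]
The functions $\theta\mapsto(1+pr\theta)/2$ are distinct probability densities. By Gibbs' inequality, $r=s$ is the unique maximiser.

There is a constant $D$ with $|g|\le D|\theta|$. Using $y\log(1+y)\ge y^2/2$ for $|y|<1$,
\[
 \Cov_\theta(g,a)=\frac{\Var(\tau)}{2\pi(\theta)}\int_{-1}^1s\theta\log(1+ps\theta)\dd s
 \ge\frac{p\Var(\tau)\,\theta^2}{6\pi(\theta)}.
\]
For $\theta\ne0$, put
\[
 \tilde g=\frac g{D|\theta|},\qquad \tilde a=\frac12+\frac{a-p}{2|\theta|}\in[0,1].
\]
Then $\|\tilde g\|\le1$, and $\Cov_\theta(\tilde g,\tilde a)$ is bounded away from zero. Apply the verified case of Theorem~\ref{thm:exact} with $\tilde a$ in place of $a$; its proof uses only that this function takes values in $[0,1]$. Conditional expectations commute with affine maps that depend on the public state. The same policy therefore has true schedule $2|\theta|\lambda\tilde g=2\lambda g/D$. At $\theta=0$ we have $a=p$ and $g=0$, so this identity holds there too.
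\end{proof}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item d'Aspremont, C. and L.-A. G\'erard-Varet (1979). Incentives and incomplete information. \emph{Journal of Public Economics} 11.
\item Dewatripont, M., I. Jewitt and J. Tirole (1999). The economics of career concerns, part I. \emph{Review of Economic Studies} 66.
\item Doval, L. and A. Smolin (2024). Persuasion and welfare. \emph{Journal of Political Economy} 132.
\item Fehrler, S. and N. Hughes (2018). How transparency kills information aggregation. \emph{American Economic Journal: Microeconomics} 10.
\item Holmstr\"om, B. (1999). Managerial incentive problems: a dynamic perspective. \emph{Review of Economic Studies} 66.
\item H\"orner, J. and N. Lambert (2021). Motivational ratings. \emph{Review of Economic Studies} 88.
\item H\"orner, J. and P. Onuchic (2026). Separating the wheat from the chaff. arXiv:2601.00653.
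\item Levy, G. (2007). Decision making in committees: transparency, reputation, and voting rules. \emph{American Economic Review} 97.
\item Lukyanov, G. and M. Salakhov (2026). Anonymous accountability. arXiv:2609.19771.
\item Madow, W. (1949). On the theory of systematic sampling, II. \emph{Annals of Mathematical Statistics} 20.
\item Mattozzi, A. and M. Nakaguma (2023). Public versus secret voting in committees. \emph{Journal of the European Economic Association} 21.
\item Miller, N., P. Resnick and R. Zeckhauser (2005). Eliciting informative feedback: the peer-prediction method. \emph{Management Science} 51.
\item Ottaviani, M. and P. N. S{\o}rensen (2001). Information aggregation in debate: who should speak first? \emph{Journal of Public Economics} 81.
\item Ottaviani, M. and P. N. S{\o}rensen (2006a). Professional advice. \emph{Journal of Economic Theory} 126.
\item Ottaviani, M. and P. N. S{\o}rensen (2006b). Reputational cheap talk. \emph{RAND Journal of Economics} 37.
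\item Prat, A. (2005). The wrong kind of transparency. \emph{American Economic Review} 95.
\item Prelec, D. (2004). A Bayesian truth serum for subjective data. \emph{Science} 306.
\item Rahman, D. and I. Obara (2010). Mediated partnerships. \emph{Econometrica} 78.
\item Roth, A. and M. Malouf (1979). Game-theoretic models and the role of information in bargaining. \emph{Psychological Review} 86.
\item Saeedi, M. and A. Shourideh (2020). Optimal rating design under moral hazard. arXiv:2008.09529.
\item Scharfstein, D. and J. Stein (1990). Herd behavior and investment. \emph{American Economic Review} 80.
\item Witkowski, J., R. Freeman, J. Wortman Vaughan, D. Pennock and A. Krause (2023). Incentive-compatible forecasting competitions. \emph{Management Science} 69.
\item Yildirim, H. (2026). Rating multiple agents with career concerns. arXiv:2610.24819.
\end{list}}

\end{document}
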